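\documentclass[a4paper,english,fontsize=11pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\newtheorem*{ThmC}{Theorem~C}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Sharp bounds for orders generated by character values}
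\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
The character values of a finite group $G$ generate an order $\ZZ[G]$ in a number field $K$ with ring of integers $\ZZ_K$. Bächle and Sambale proved that the exponent of $\ZZ_K/\ZZ[G]$ divides some power $|G|^e$, and they conjectured that it divides $|G|$. We disprove this conjecture: no fixed $e$ works, even for supersolvable metabelian groups. We show that one can take $e=t(t+3)/2$ where $t$ is the number of prime divisors of $|G|$, and also $e=O(\log|G|/\log\log\log|G|)$. Both bounds are optimal up to a constant factor. We also improve the known bounds for nilpotent groups. For $p$-groups of odd order the new bound is exact.
\end{abstract}

\section{Introduction}
The entries of the character table of a finite group $G$ generate an abelian number field $K:=\QQ(G)$. The ring they generate is denoted by $\ZZ[G]$ (group rings of $G$ do not occur in this paper). It has finite index in the ring of integers $\ZZ_K$, and we are interested in the numbers
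\[\eps(G):=\exp\bigl(\ZZ_K/\ZZ[G]\bigr),\qquad e(G):=\min\bigl\{e\ge0:|G|^e\ZZ_K\subseteq\ZZ[G]\bigr\}.\]
Bächle and Sambale~\cite[Theorem~A]{BS} showed that $e(G)$ is finite. Their proof goes through discriminants and leaves $e(G)$ unspecified. For nilpotent $G\ne1$ they proved that $\eps(G)$ is a proper divisor of $|G|$ (\cite[Theorem~B]{BS}), and they conjectured the same for all $G\ne 1$ (\cite[Conjecture~C]{BS}). They supported the conjecture with several families of simple groups. We are not aware of later progress on these questions.

Our first theorem bounds $e(G)$ explicitly. Let $b(G)$ be the least number of columns of the character table whose entries generate $K$, and let $\omega(n)$ be the number of distinct prime divisors of $n$.

\begin{ThmA}
Let $G$ be a finite group and $t:=\omega(|G|)$. Then
\[e(G)\le b(G)\le\frac{t(t+3)}{2}.\]
Moreover, $b(G)\le(1+o(1))\dfrac{\log|G|}{\log\log\log|G|}$ as $|G|\to\infty$.
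\end{ThmA}

For a non-abelian group $G$ of order $p^n$, the bounds on $\eps(G)$ in \cite[Proposition~9 and Theorem~12]{BS} are $p^{n-3}$ if $p$ is odd and $2^{n-1}$ if $p=2$. We improve both.

\begin{ThmB}
Let $G$ be a nilpotent group with Sylow $p$-subgroup of order $p^n$. If $n\le2$, then $p$ does not divide $\eps(G)$. If $n\ge 3$, then the $p$-part of $\eps(G)$ satisfies
\[\eps(G)_p\le\begin{cases}p^{\lfloor n/2\rfloor-1}&\text{if }p>2,\\2^{n-3}&\text{if }p=2.\end{cases}\]
\end{ThmB}

The first bound is attained for all odd $p$ and all $n\ge3$. The second is attained for $n=4$, and up to a factor of at most $16$ for infinitely many $n$.

In the last section we show that the conjecture of Bächle and Sambale is false. For instance, we construct a supersolvable group
\[G=C_{5005}\rtimes(S_3\times P)\]
with $|P|=2^{18}$ such that $9$ divides $\eps(G)$, although $9$ does not divide $|G|$. In fact, the bounds of Theorem~A cannot be improved by more than a constant factor.

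\begin{ThmC}\hfill
\begin{enumerate}[(i)]
\item For every odd prime $p$ and every $k\ge1$ there is a supersolvable metabelian group $G$ such that $|G|_p=p$ and $p^k$ divides $\eps(G)$. There is also a metabelian group $G$ such that $|G|_2=4$ and $2^k$ divides $\eps(G)$.
\item For every $k\ge1$ there is a metabelian group $G$ with $e(G)=b(G)=k$.
\item There is a constant $\delta>0$ with the following properties. For every large $t$ there is a solvable group $G$ with $\omega(|G|)\le t$ and $e(G)\ge\delta t^2$. For every large $x$ there is a solvable group $G$ with $|G|\le x$,
\[e(G)\ge\frac{\delta\log x}{\log\log\log x}\qquad\text{and}\qquad\log\eps(G)\ge\frac{\delta(\log x)^2}{\log\log\log x}.\]
\end{enumerate}
\end{ThmC}

Together, Theorems~A and C give the true growth rate
\[\max_{|G|\le x}\log\eps(G)\asymp\frac{(\log x)^2}{\log\log\log x},\]
whereas the conjecture predicted at most $\log x$.

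\section{Preliminaries}
We follow the notation of \cite{BS}. In particular, $\QQ_n$ is the $n$-th cyclotomic field (also when $n$ is a prime). The field and the ring generated by the column of $g\in G$ are $\QQ(g)$ and $\ZZ[g]$, and $\QQ(\chi)$ is the field generated by the row of $\chi\in\Irr(G)$. The group $\Gal(K|\QQ)$ permutes the rows and the columns of the character table, so it preserves $\ZZ[G]$. For each prime $p$ we fix an extension $v_p$ of the $p$-adic valuation to the algebraic numbers, with $v_p(p)=1$. Clifford theory is used as in \cite[Chapters~6 and 11]{Isaacs}.

The following results are needed only for Theorem~B.

\begin{Prop}[{\cite[Lemmas~8, 4 and 11]{BS}}]\label{known}\hfill
\begin{enumerate}[(i)]
\item If $G$ and $H$ have coprime orders, then $\ZZ_{\QQ(G\times H)}=\ZZ_{\QQ(G)}\ZZ_{\QQ(H)}$ and $\ZZ[G\times H]=\ZZ[G]\ZZ[H]$. Hence, $\eps(G\times H)$ divides $\eps(G)\eps(H)$.
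\item The non-cyclotomic subfields of $\QQ_{2^m}$ are the fields $\QQ(\zeta\pm\overline\zeta)$ where $\zeta$ is a root of unity of order $2^n$ with $3\le n\le m$. Such a field has index $2$ in $\QQ(\zeta)$, and its subfields form a chain.
\item Let $G$ be a $2$-group with largest irreducible character degree $d$. If $g\in G$ and $\QQ(g)$ is not cyclotomic, then $\frac d2\ZZ_{\QQ(g)}\subseteq\ZZ[G]$.
\end{enumerate}
\end{Prop}

For Theorem~C we require two tools from number theory. Let $\FF$ be the field with $p^f$ elements and let $\psi$ be a non-trivial linear character of $(\FF,+)$. The Gauss sum of $\nu\in\Irr(\FF^\times)$ is
\[\tau(\nu):=\sum_{h\in\FF^\times}\overline{\nu(h)}\psi(h).\]
Note that $\tau(1)=-1$. For a prime divisor $\ell$ of $p^f-1$ we put $d_\ell:=1-1/\ell$ if $p\equiv1\pmod\ell$, and $d_\ell:=1/2$ otherwise.

\begin{Prop}\label{gauss}
We have $v_p(\tau(\nu\nu'))\le v_p(\tau(\nu))+v_p(\tau(\nu'))$ for all $\nu,\nu'\in\Irr(\FF^\times)$. For every prime divisor $\ell$ of $p^f-1$ there is some $\nu$ of order $\ell$ with $v_p(\tau(\nu))\ge fd_\ell$.
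\end{Prop}
\begin{proof}
All facts used here can be found in \cite[Sections~6.1 and 6.2]{Washington}. The first claim is obvious if one of $\nu$, $\nu'$, $\nu\nu'$ is trivial. Otherwise $\tau(\nu)\tau(\nu')/\tau(\nu\nu')$ is a Jacobi sum, hence an algebraic integer. For $\nu\ne1$ we have $\tau(\nu)\tau(\overline\nu)=\pm p^f$, so one of the two factors has valuation at least $f/2$. By Stickelberger's theorem, $\Irr(\FF^\times)$ has a generator $\nu_0$ such that $(p-1)v_p(\tau(\nu_0^a))$ is the sum of the $p$-adic digits of $a$ for $0\le a<p^f-1$. If $p\equiv1\pmod\ell$, we take $a=(p^f-1)d_\ell$, whose $f$ digits all equal $(p-1)d_\ell$.
\end{proof}

\begin{Lem}\label{linnik}
There is a positive integer $c$ such that for every large integer $L$ there are at least $\sqrt L$ primes $q\le L^c$ with $q\equiv1\pmod L$.
\end{Lem}
\begin{proof}
By Linnik's theorem (see \cite[Chapter~18]{IK}), the least prime congruent to $1$ modulo $m\ge2$ is bounded by a fixed power of $m$. So for a suitable $c$ and every prime $r\le L$ there is a prime $q\le L^c$ with $q\equiv1\pmod{rL}$. Each $q$ arises from at most $c\log_2L$ primes $r$. The claim follows from Chebyshev's lower bound for the number of primes $r\le L$.
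\end{proof}

For a finite group $H$ let $S(H)$ be the set of linear characters $\lambda$ of $H$ such that $\lambda\chi=\chi$ for some $\chi\in\Irr(H)$. In this case we say that $\lambda$ \emph{fixes} $\chi$. Clearly, $S(H)$ is closed under taking powers, and $S(H_1\times H_2)=S(H_1)\times S(H_2)$. The next lemma is standard Clifford theory.

\begin{Lem}\label{fix}
Let $\lambda$ be a linear character of $H$.
\begin{enumerate}[(i)]
\item If $\C_H(u)\le\Ker(\lambda)$ for some $u\in H$, then $\lambda\in S(H)$.
\item Let $\lambda\in S(H)$, and let $N\le\Ker(\lambda)$ be a normal subgroup of $H$ with cyclic quotient. Then $\C_H(u)\le\Ker(\lambda)$ for some $u\in N$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item By Frobenius reciprocity, $\lambda$ is a constituent of the permutation character of the conjugation action of $H$ on itself, which is $\sum_{\chi\in\Irr(H)}\chi\overline\chi$.
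\item Suppose that $\lambda$ fixes $\chi$. Let $\theta\in\Irr(N)$ lie under $\chi$ and let $I$ be its inertia group. Then $\chi$ is induced from an extension $\hat\theta\in\Irr(I)$ of $\theta$. The Clifford correspondence gives $\lambda_I\hat\theta=\hat\theta$, and $\lambda_I=1$ by Gallagher's theorem. Hence, the class function
\[\alpha(u):=\sum_{h\in H}\overline{\lambda(h)}\theta(huh^{-1})\qquad(u\in N)\]
contains $\theta$ with coefficient $|I|$. Choose $u\in N$ with $\alpha(u)\ne0$. For $z\in\C_H(u)$ the substitution $h\mapsto hz$ shows that $\alpha(u)=\overline{\lambda(z)}\alpha(u)$.\qedhere
\end{enumerate}
\end{proof}

\section{General results}
We replace the discriminants used in \cite{BS} by relative traces. The same use of the orthogonality relations is familiar from Jacobinski's conductor formula for group rings~\cite{Jacobinski}.

\begin{Prop}\label{trace}
Let $G$ be a finite group.
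\begin{enumerate}[(i)]
\item Let $F$ be a subfield of $\QQ(G)$, $g\in G$ and $x\in E:=F\QQ(g)$. Then
\[|\C_G(g)|\,x=\sum_{\chi\in\Irr(G)}\Tr_{E|F}\bigl(x\overline{\chi(g)}\bigr)\chi(g).\]
\item Let $\chi\in\Irr(G)$ and $x\in E:=\QQ(\chi)$. If $g$ runs through representatives of the conjugacy classes, then
\[\frac{|G|}{\chi(1)}\,x=\sum_g\Tr_{E|\QQ}\Bigl(x\frac{|g^G|\overline{\chi(g)}}{\chi(1)}\Bigr)\chi(g).\]
\end{enumerate}
\end{Prop}
\begin{proof}
The right hand side of (i) equals
\[\sum_{\sigma\in\Gal(E|F)}\sigma(x)\sum_{\chi\in\Irr(G)}\overline{\sigma(\chi(g))}\chi(g).\]
Every $\sigma\ne1$ maps the column of $g$ to a different column. By the second orthogonality relation, only $\sigma=1$ contributes. Part (ii) follows in the same way from the first orthogonality relation.
\end{proof}

\begin{Cor}\label{columns}
If $\QQ(G)=\QQ(g_1)\ldots\QQ(g_k)$, then $\eps(G)$ divides $|\C_G(g_1)|\ldots|\C_G(g_k)|$. In particular, $e(G)\le b(G)$.
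\end{Cor}
\begin{proof}
Let $F_0:=\QQ$ and $F_i:=F_{i-1}\QQ(g_i)$. Proposition~\ref{trace}(i) gives $|\C_G(g_i)|\ZZ_{F_i}\subseteq\ZZ_{F_{i-1}}\ZZ[g_i]$, and the claim follows by induction.
\end{proof}

It remains to count columns.

\begin{proof}[Proof of Theorem~A]
For a finite abelian group $A$ let $r(A)$ be the composition length of its socle. This is the number of factors in a decomposition of $A$ into non-trivial cyclic groups of prime power order. It does not increase when we pass to subgroups or quotients.

Let $F$ be a subfield of $K:=\QQ(G)$ and $A:=\Gal(K|F)$. Then $A$ acts faithfully on the columns. We choose columns one after another such that their common stabilizer in the socle of $A$ decreases at each step. After at most $r(A)$ steps this stabilizer is trivial, and then so is the common stabilizer in $A$. Thus, $K$ is generated over $F$ by at most $r(A)$ columns.

Let $\pi=\{q_1<\ldots<q_t\}$ be the set of prime divisors of $n:=|G|=\prod q_j^{a_j}$. For each odd $q\in\pi$ choose $g_q\in G$ of order $q$, and let $F$ be the compositum of the fields $\QQ(g_q)$. Since
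\[|\QQ_q:\QQ(g_q)|=|\N_G(\langle g_q\rangle):\C_G(g_q)|\]
and $|\QQ_n:\QQ_{q_1\ldots q_t}|$ are divisors of $n$, the group $\Gal(\QQ_n|F)$ is a $\pi$-group. So it embeds into $A_1\times\ldots\times A_t$ where $A_j$ is the Hall $\pi$-subgroup of $(\ZZ/q_j^{a_j}\ZZ)^\times$. If $q_j$ is odd, then $A_j$ is a cyclic $\{q_1,\ldots,q_j\}$-group and $r(A_j)\le j$. If $q_1=2$, then $r(A_1)\le2$, and no column was chosen for this prime. Altogether,
\[b(G)\le\sum_{j=1}^t(j+1)=\frac{t(t+3)}2.\]

The choice $F=\QQ$ yields $b(G)\le\sum_{q\in\pi}(2+\omega(q-1))$. The primes $q\le\sqrt{\log n}$ contribute $O(\sqrt{\log n}\log\log n)$ to this sum. For the other primes, the classical estimate $\omega(m)\le(1+o(1))\log m/\log\log m$ gives
\[2+\omega(q-1)\le(1+o(1))\frac{\log q}{\log\log\log n}\]
uniformly as $n\to\infty$. Finally, $\sum_{q\in\pi}\log q\le\log n$.
\end{proof}

\section{Nilpotent groups}
If $G$ is a $p$-group, then $\eps(G)$ is a power of $p$ by Corollary~\ref{columns}. If $G$ is abelian, then $\eps(G)=1$. In view of Proposition~\ref{known}(i), Theorem~B follows from the two propositions in this section. In the first one we regard a Galois module as a ring of cyclotomic integers, an idea taken from the proof of \cite[Lemma~11]{BS}.

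\begin{Prop}\label{odd}
Let $p$ be an odd prime and let $G$ be a $p$-group of order at least $p^2$. Then $p^2\eps(G)^2\le|G|$.
\end{Prop}
\begin{proof}
We use induction on $|G|$ and may assume that $G$ is non-abelian. A linear character of order $p$ shows that $\ZZ[G]$ contains the $p$-th roots of unity. Hence, $K:=\QQ(G)=\QQ(\zeta)$ for a root of unity $\zeta$ of order $p^n$, and we may assume that $n\ge2$. Let $\xi:=\zeta^{p^{n-1}}$ and $\Gamma:=\Gal(K|\QQ_p)=\langle\gamma\rangle$. The subgroup of order $p$ of $\Gamma$ is generated by $\sigma:\zeta\mapsto\xi\zeta$.

Choose $\chi\in\Irr(G)$ which is not fixed by $\sigma$. Then $\QQ(G/\Ker(\chi))=K$, and $\eps(G)$ divides $\eps(G/\Ker(\chi))$. So we may assume that $\chi$ is faithful. Let $Z\le\Z(G)$ have order $p$. Some value of $\chi$ generates $K$ over $\QQ_p$, and $\chi^p$ is a character of $G/Z$. Therefore, $|K:\QQ(G/Z)|\le p$ and $\eps(G/Z)\ZZ[\zeta^p]\subseteq\ZZ[G]$. In the decomposition
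\[\ZZ_K=\bigoplus_{i=0}^{p-1}\zeta^i\ZZ[\zeta^p]\]
into eigenspaces of $\sigma$, the summands with $i\ne0$ are Galois conjugate to $M:=\zeta\ZZ[\zeta^p]$. Let $a\ge0$ be minimal with $p^aM\subseteq\ZZ[G]$. Then $\eps(G)\le\max\{\eps(G/Z),p^a\}$. By induction it suffices to prove $v_p(|G|)\ge 2a+2$, and we may assume that $a\ge1$.

The group $\Gamma$ is transitive on the $p$-power roots of unity in $M$, and these span $M$. Moreover, $M$ is annihilated by $1+\sigma+\ldots+\sigma^{p-1}=\Phi_{p^{n-1}}(\gamma)$. Comparing ranks, we see that $M$ is free of rank $1$ over $\ZZ[X]/(\Phi_{p^{n-1}})$. Since $p$ is totally ramified in this ring, the submodules of $p$-power index form a chain. The largest proper one is $M':=(\gamma-1)M$, of index $p$. The minimality of $a$ implies
\begin{equation}\label{chain}
M\cap\ZZ[G]\subseteq p^{a-1}M'.
\end{equation}
All $p$-power roots of unity in $M$ are congruent to $\zeta$ modulo $M'$. So a non-empty sum of fewer than $p$ of them does not lie in $M'$.

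For $y\in M$ let $Q(y):=\Tr_{K|\QQ_p}(y\overline y)$. The trace of every root of unity is divisible by $p^{n-1}$, so $v_p(Q(y))\ge n-1$. If $n=2$, then $M'=(\xi-1)M$. In all cases we obtain
\begin{equation}\label{form}
v_p(Q(y))\ge1\quad(y\in M),\qquad v_p(Q(y))>1\quad(y\in M').
\end{equation}

The component of $\chi(g)$ in $M$ is
\[x(g):=\frac1p\sum_{j=0}^{p-1}\xi^{-j}\sigma^j(\chi(g)).\]
Note that $px(g)\in M\cap\ZZ[G]$. By the first orthogonality relation,
\begin{equation}\label{norm}
\sum_{g\in G}|x(g)|^2=|G|/p.
\end{equation}
The group $\Gamma\times Z$ acts on the conjugacy classes of $G$, by power maps and by multiplication. Let $x(g)\ne0$. Then $\sigma$ moves the class of $g$, so its $\Gamma$-orbit is regular. Its $(\Gamma\times Z)$-orbit consists of $s\in\{1,p\}$ orbits of $\Gamma$ and contributes
\[\Sigma:=s\,|g^G|\,Q(x(g))\]
to \eqref{norm}. It is enough to show that $v_p(\Sigma)>2a$ for all such $g$.

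Suppose first that $\chi(g)=x(g)$. Then $v_p(Q(x(g)))>2a-1$ by \eqref{chain} and \eqref{form}, which suffices if $g\notin\Z(G)$. If $g\in\Z(G)$, then $x(g)/\chi(1)$ is a root of unity in $M\setminus M'$. Now \eqref{chain} forces $p^a\mid\chi(1)$, and $v_p(Q(x(g)))\ge2a+1$.

Suppose next that $\chi(g)\ne x(g)$. Then $\chi(g)$ is not an eigenvector of $\sigma$. In particular, $g\notin\Z(G)$. If $s=1$, then some $\rho\in\Gamma$ maps the class of $g$ to the class of $gz$ where $1\ne z\in Z$. Here $\rho^p=1$, and $\rho$ multiplies $\chi(g)$ by a primitive $p$-th root of unity. This gives $\langle\rho\rangle=\langle\sigma\rangle$, a contradiction. Thus, $s=p$. Applying \eqref{chain} and \eqref{form} to $px(g)$, we get $v_p(Q(x(g)))>2a-3$. This suffices if $|g^G|\ge p^2$.

In the remaining case $\C_G(g)$ is normal of index $p$. Since $g$ is not represented by a scalar, the restriction of $\chi$ to $\C_G(g)$ is a sum of $p$ conjugate irreducible characters. Hence,
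\[\chi(g)=\frac{\chi(1)}p(\vartheta_1+\ldots+\vartheta_p)\]
with $p$-power roots of unity $\vartheta_i$. Taking the trace down to $K$ shows that the $\vartheta_i$ outside $K$ sum to $0$. So $px(g)/\chi(1)$ is the sum of those $\vartheta_i$ which lie in $M$. As $0\ne x(g)\ne\chi(g)$, their number is strictly between $0$ and $p$, and the sum lies in $M\setminus M'$. Again \eqref{chain} forces $p^a\mid\chi(1)$. Therefore, $v_p(Q(x(g)))\ge2a-1$ and $v_p(\Sigma)\ge2a+1$.
\end{proof}

For $p=2$ we combine Proposition~\ref{trace} with a refinement of the proof of \cite[Theorem~12]{BS}.

\begin{Prop}\label{even}
Let $G$ be a $2$-group of order at least $8$. Then $8\eps(G)\le|G|$.
\end{Prop}
\begin{proof}
We may assume that $K:=\QQ(G)\ne\QQ$. The average of the Galois conjugates of a $2$-power root of unity is $0$ or $\pm1$. Consequently, $\Tr_{K|\QQ}(\ZZ_K)\subseteq|K:\QQ|\ZZ$.

Suppose that $K=\QQ(\chi)$ for some $\chi\in\Irr(G)$. If $\chi(1)=1$, then $\eps(G)=1$. Since the numbers $|g^G|\chi(g)/\chi(1)$ are algebraic integers, Proposition~\ref{trace}(ii) gives $\chi(1)|K:\QQ|\eps(G)\le|G|$. This leaves the case $\chi(1)=|K:\QQ|=2$. Here $\ZZ_K=\ZZ[\sqrt m]$ with $m\in\{-1,\pm2\}$, and $\chi$ has a value $a+b\sqrt m$ with $1\le|b|\le2$. So $\eps(G)\le2$, while $|G|\ge16$ because $D_8$ and $Q_8$ are rational.

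From now on we assume that no row generates $K$. Then the subfields of $K$ do not form a chain. By Proposition~\ref{known}(ii), $K=\QQ(\zeta)$ where $\zeta$ has order $2^n\ge8$. Suppose that $K=\QQ(g)$ for some $g$. Then $g\notin\Z(G)$, since otherwise an irreducible character which is faithful on $\langle g\rangle$ would generate $K$. Proposition~\ref{trace}(i) yields $\eps(G)\le|\C_G(g)|/4\le|G|/8$.

Thus, we may also assume that no column generates $K$. Choose $g\in G$ with $F:=\QQ(g)\nsubseteq\QQ(\zeta^2)$. Then $F=\QQ(\zeta\pm\overline\zeta)$. Let $N$ be the intersection of the kernels of all $\chi\in\Irr(G)$ with $\chi(g)\notin\QQ$, and let $d$ be the largest irreducible character degree of $G/N$. As $\QQ(gN)=F$ is not cyclotomic, we have $d>1$, and
\[\tfrac d2\ZZ_F\subseteq\ZZ[G]\]
by Proposition~\ref{known}(iii). Let $Z/N$ be a central subgroup of order $2$ of $G/N$, and let $\mathcal X:=\Irr(G/N)\setminus\Irr(G/Z)$. This set is Galois stable and $\sum_{\chi\in\mathcal X}\chi(1)^2=|G:N|/2$. By the definition of $N$, some member of $\mathcal X$ is irrational at $g$. If $2d^2=|G:N|$, then $\mathcal X$ would consist of a single character, which would be rational. Hence, $4d^2\le|G:N|$.

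Let $\Gal(K|F)=\langle\rho\rangle$, and choose $\psi\in\Irr(G)$ and $h\in G$ with $\psi(h)\notin F$. Since $\ZZ_K=\ZZ_F\oplus\ZZ_F\zeta$, we can write $\psi(h)=\alpha+\beta\zeta$ with $\alpha,\beta\in\ZZ_F$. Then $\beta$ divides $y:=\psi(h)-\rho(\psi(h))\ne0$. All conjugates of $y$ have absolute value at most $2\psi(1)$. As $2$ is totally ramified in $K$, taking norms gives $v_2(\beta)\le v_2(y)\le v_2(2\psi(1))$. So $2m\psi(1)\in\beta\ZZ_F$ for some odd integer $m$. It follows that
\[md\psi(1)\ZZ_F\zeta\subseteq\tfrac d2\ZZ_F(\psi(h)-\alpha)\subseteq\ZZ[G],\]
and therefore $\eps(G)\le d\psi(1)$.

The distinct characters $\psi$ and $\rho\psi$ have the same kernel. Hence, $2\psi(1)^2<|G:\Ker(\psi)|$, that is, $4\psi(1)^2\le|G:\Ker(\psi)|$. This shows $4d\psi(1)\le|G|$. Suppose that equality holds. Then $N=\Ker(\psi)=1$ and $\mathcal X=\{\psi,\rho\psi\}$. So $\QQ(\psi)$ is a quadratic field not contained in $F$, and $\psi(g)\in\QQ(\psi)\cap F=\QQ$. But then both members of $\mathcal X$ are rational at $g$, a contradiction. Thus, $8d\psi(1)\le|G|$.
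\end{proof}

\section{Examples}
We begin with the sharpness of Theorem~B. By \cite[Proposition~13]{BS}, the central product $G$ of $C_{p^2}$ and an extraspecial group of order $p^{2m+1}$ has order $p^{2m+2}$ and $\eps(G)=p^m$. A direct factor $C_p$ does not change $\ZZ[G]$. So the bound for odd $p$ is always attained, and the bound for $p=2$ is attained for $n=4$. According to a computation in \cite[Section~5]{BS}, it is also attained for $n=9$. The next example shows that Proposition~\ref{odd} has no analog for $p=2$.

\begin{Prop}
For every $m\ge1$ there is a group $G$ of order $2^{4m+8}$ with $\eps(G)\ge|G|/128$.
\end{Prop}
\begin{proof}
Let $A:=\langle x,s\rangle\times\langle y\rangle\cong D_{16}\times C_4$ where $x$ has order $8$. Define commuting automorphisms $\alpha:y\mapsto yx^4$ and $\beta:x\mapsto xy^2$ of order $2$, each fixing the other two generators. Let $H:=A\rtimes\langle\alpha,\beta\rangle$ and $Z:=\langle x^4,y^2\rangle\le\Z(H)$.

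The group $H/\langle y^2\rangle\cong(D_{16}\circ D_8)\times C_2$ has character field $\QQ(\sqrt2)$. The group $H/\langle x^4\rangle$ has exponent $4$ and a central element of order $4$, so its field is $\QQ(\sqrt{-1})$. Their common quotient $H/Z$ is therefore rational. The four irreducible characters of $A$ whose kernels contain neither $x^4$ nor $y^2$ are permuted regularly by $\langle\alpha,\beta\rangle$. Hence, $H$ has just one further irreducible character, and this must be rational.

Let $U$ be the Heisenberg group of order $4^{2m+1}$ over $\FF_4$. Its quotient $U/\Z(U)$ is elementary abelian, and its non-linear irreducible characters take only the values $0$ and $\pm4^m$. Let $G$ be a central product of $H$ and $U$ identifying $Z$ with $\Z(U)$. Then $\QQ(G)=\QQ_8$ and $\ZZ[G]\subseteq\ZZ[4^m\sqrt2,4^m\sqrt{-1}]$. The coefficient of $\sqrt{-2}$ in an element of this ring is divisible by $16^m$. Since $(\sqrt2+\sqrt{-2})/2$ is an algebraic integer, $2^{4m+1}$ divides $\eps(G)$.
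\end{proof}

We turn to Theorem~C. Like the example $C_{15}\rtimes D_{16}$ in \cite{BS}, our groups are coprime extensions of a cyclic group. The complement acts on the character field, which decomposes into eigenspaces. We arrange that the character values have components in very few non-trivial eigenspaces, and that these components are divisible by a Gauss sum. The other eigenspaces can then be reached only by long products of character values, and every factor increases the valuation.

We call a family $(\mu_i)_{i\in I}$ of linear characters of prime order of a group $T$ \emph{exclusive} if the group $\Lambda$ it generates is the direct product of the $\langle\mu_i\rangle$ and
\[\Lambda\cap S(T)=\bigcup_{i\in I}\langle\mu_i\rangle.\]

\begin{Lem}\label{tridiagonal}
For every prime $\ell$ and every $k\ge1$ there is a group $P_{\ell,k}$ of order $\ell^{5k-2}$ and nilpotency class $2$ with an exclusive family of $k$ characters of order $\ell$.
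\end{Lem}
\begin{proof}
Let $B$ be the additive group of tridiagonal $k\times k$ matrices over $\FF_\ell$. We let $b\in B$ act on $W:=\FF_\ell^k\oplus\FF_\ell^k$ by $(y,z)\mapsto(y,z+by)$. Then $P:=W\rtimes B$ has order $\ell^{5k-2}$ and class $2$. Let $\xi$ be a primitive $\ell$-th root of unity. The stabilizer in $B$ of the character $(y,z)\mapsto\xi^{w^{\mathrm t}y+x^{\mathrm t}z}$ of $W$ is $B_x:=\{b\in B:x^{\mathrm t}b=0\}$. The irreducible characters of $P$ lying over it are induced from its extensions to $WB_x$. Hence, $\kappa\in\Irr(P/W)=\Irr(B)$ lies in $S(P)$ if and only if $\kappa$ is trivial on some $B_x$. Equivalently, there are $x,y\in\FF_\ell^k$ such that
\begin{equation}\label{rankone}
\kappa(b)=\xi^{x^{\mathrm t}by}\qquad(b\in B).
\end{equation}
Let $\kappa_i\in S(P)$ be given by \eqref{rankone} with $x=y=(0,\ldots,0,1,\ldots,1)^{\mathrm t}$, where the first $1$ is in position $i$.

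Now let $\kappa=\kappa_1^{a_1}\ldots\kappa_k^{a_k}$ with $a_i\in\FF_\ell$, and put $s_i:=a_1+\ldots+a_i$. On the matrix unit in position $(i,j)$ with $|i-j|\le1$, the value of $\kappa$ is $\xi^{s_{\min\{i,j\}}}$. In particular, the $\kappa_i$ are independent. If $\kappa$ satisfies \eqref{rankone}, then
\[s_is_{i+1}=(x_iy_i)(x_{i+1}y_{i+1})=(x_iy_{i+1})(x_{i+1}y_i)=s_i^2\qquad(1\le i<k).\]
So the sequence $(s_i)$ is constant from its first non-zero term on. This means that at most one $a_i$ is non-zero.
\end{proof}

The next lemma handles several primes at once. It is needed only for Theorem~C(iii).

\begin{Lem}\label{several}
Let $\pi$ be the set of the first $s$ primes, $L$ their product, and $k\ge1$. There is a solvable $\pi$-group $T$ with an exclusive family $(\mu_{\ell,i})_{\ell\in\pi,\,1\le i\le k}$ such that $\mu_{\ell,i}$ has order $\ell$ and
\[\log|T|\le5k\log L+O(s^4).\]
\end{Lem}
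\begin{proof}
For $\ell,r\in\pi$ we first construct a group $Y=Y_{\ell,r}$ with a central subgroup $Z_r$ of order $r$ and a linear character $\eta_{\ell,r}$ of $Y/Z_r$ of order $\ell$ such that the following holds for $w\in\Irr(Z_r)$:
\begin{equation}\label{switch}
\eta_{\ell,r}\text{ fixes some }\chi\in\Irr(Y)\text{ lying over }w\iff
\begin{cases}w\ne1&\text{if }\ell=r,\\w=1&\text{if }\ell\ne r.\end{cases}
\end{equation}
If $\ell=r$, we take an extraspecial group of order $r^3$ and any non-trivial linear character. If $\ell\ne r$, let $R$ be the central product of $\ell$ copies of such a group, and let $Y:=R\rtimes C_\ell$ where $C_\ell$ permutes the copies cyclically. Put $Z_r:=\Z(R)$ and let $\eta_{\ell,r}$ have kernel $R$. For $w\ne1$, the unique irreducible character of $R$ over $w$ extends to $Y$, and no extension is fixed by $\eta_{\ell,r}$. On the other hand, some character of $R/Z_r$ is not invariant in $Y$, and it induces an irreducible character fixed by $\eta_{\ell,r}$. This proves \eqref{switch}.

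Let $X$ be the central product obtained from $\prod_{\ell,r}Y_{\ell,r}$ by identifying, for each $r$, the $s$ copies of $Z_r$. The irreducible characters of $X$ are the products $\chi=\prod_{\ell,r}\chi_{\ell,r}$ where $\chi_{\ell,r}\in\Irr(Y_{\ell,r})$ lies over some $w_r\in\Irr(Z_r)$ not depending on $\ell$. The character $\eta_\ell:=\prod_r\eta_{\ell,r}$ of $X$ has order $\ell$. It fixes $\chi$ if and only if $\eta_{\ell,r}$ fixes $\chi_{\ell,r}$ for all $r$. By \eqref{switch}, such a $\chi$ exists, and it necessarily satisfies $\{r:w_r\ne1\}=\{\ell\}$. So no $\chi$ is fixed by two different $\eta_\ell$. As the $\eta_\ell$ have coprime orders, they form an exclusive family.

Finally, let $T:=X\times\prod_{\ell\in\pi}P_{\ell,k}$ and $\mu_{\ell,i}:=\eta_\ell\kappa_{\ell,i}$ where $(\kappa_{\ell,i})_i$ is the family from Lemma~\ref{tridiagonal}. These characters are independent and belong to $S(T)$. Suppose that $\prod\mu_{\ell,i}^{a_{\ell,i}}\in S(T)$ with $0\le a_{\ell,i}<\ell$. Restriction to $P_{\ell,k}$ shows that for each $\ell$ at most one $a_{\ell,i}$ is non-zero. Restriction to $X$ then shows that a non-zero exponent occurs for at most one $\ell$. The bound on $|T|$ follows from $|Y_{\ell,r}|\le\ell r^{2\ell+1}$ and $\max\pi=O(s\log s)$.
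\end{proof}

Now we describe the main construction. It depends on the following data:
\begin{itemize}
\item a finite non-empty set of primes $\pi$ with product $L$, and an integer $k\ge1$;
\item a group $T$ with an exclusive family $(\mu_{\ell,i})_{\ell\in\pi,\,1\le i\le k}$ where $\mu_{\ell,i}$ has order $\ell$;
\item a field $\FF$ with $p^f\equiv1\pmod L$ elements, and its affine group $D:=V\rtimes\FF^\times$ where $V:=(\FF,+)$;
\item distinct primes $q_1,\ldots,q_k\equiv1\pmod L$ not dividing the order of $H:=D\times T$.
\end{itemize}
For $\ell\in\pi$ choose $\nu_\ell\in\Irr(D/V)$ of order $\ell$ as in Proposition~\ref{gauss}, and put $\lambda_{\ell,i}:=\nu_\ell\mu_{\ell,i}\in\Irr(H)$. Restriction to $T$ shows that the group $\Lambda$ generated by the $\lambda_{\ell,i}$ is the direct product of the $\langle\lambda_{\ell,i}\rangle$. Let
\[N_i:=\bigcap_{\ell\in\pi}\Ker(\lambda_{\ell,i}),\qquad N:=N_1\cap\ldots\cap N_k.\]
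Then $H/N_i\cong C_L$ and $\Irr(H/N)=\Lambda$. We let $H$ act with kernel $N_i$ on a cyclic group $\langle c_i\rangle$ of order $q_i$, and define
\[C:=\langle c_1\rangle\times\ldots\times\langle c_k\rangle,\qquad G:=C\rtimes H.\]

\begin{Prop}\label{main}
The group $G$ just defined satisfies
\[v_p(\eps(G))\ge\Bigl\lfloor kf\sum_{\ell\in\pi}d_\ell\Bigr\rfloor.\]
\end{Prop}
\begin{proof}
Let $K:=\QQ(G)$, $E:=\QQ_{|G|}$ and $v:=v_p$. For $h\in H$ choose an integer $a\equiv1\pmod{|H|}$ such that $h^{-1}ch=c^a$ for all $c\in C$. Let $\sigma_h\in\Gal(E|\QQ_{|H|})$ raise the $|G|$-th roots of unity to the $a$-th power. Then $h\mapsto\sigma_h$ is a homomorphism with kernel $N$. We obtain a grading
\[E=\bigoplus_{\lambda\in\Lambda}E_\lambda,\qquad E_\lambda:=\{x\in E:\sigma_h(x)=\lambda(h)x\text{ for all }h\in H\},\]
with $E_\lambda E_{\lambda'}\subseteq E_{\lambda\lambda'}$. The component of $x\in E$ in $E_\lambda$ is
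\[x_\lambda=\frac1{L^k}\sum_{hN\in H/N}\overline{\lambda(h)}\sigma_h(x).\]
Since $p\nmid L$, we have $v(x_\lambda)\ge0$ for $x\in\ZZ_E$. For $\lambda=\prod\lambda_{\ell,i}^{a_{\ell,i}}$ put
\[w(\lambda):=\sum_{\ell,i}v\bigl(\tau(\nu_\ell^{a_{\ell,i}})\bigr).\]
Then $w(1)=0$, and $w(\lambda\lambda')\le w(\lambda)+w(\lambda')$ by Proposition~\ref{gauss}. Therefore,
\[R:=\{x\in E:v(x_\lambda)\ge w(\lambda)\text{ for all }\lambda\in\Lambda\}\]
is a subring of $E$.

\emph{Step 1: $\ZZ[G]\subseteq R$.}
By the Schur--Zassenhaus theorem, every element of $G$ is conjugate to some $cu$ with $c\in C$ and $u\in\C_H(c)$. Let $\chi\in\Irr(G)$ and $x:=\chi(cu)$. For $h\in H$ we have
\begin{equation}\label{twist}
\sigma_h(x)=\chi(h^{-1}ch\cdot u)=\chi(c\cdot huh^{-1}).
\end{equation}
We need to show that $v(x_\lambda)\ge w(\lambda)$ whenever $\lambda\ne1$ and $x_\lambda\ne0$. By \eqref{twist}, $\C_H(u)$ fixes $x$ and hence $x_\lambda$. Thus, $\C_H(u)\le\Ker(\lambda)$. Write $u=dt$ with $d\in D$ and $t\in T$. Lemma~\ref{fix}(i) gives $\lambda_T\in S(T)$. Since the family is exclusive, $\lambda$ is a power of a single $\lambda_{\ell,i}$. It follows that $\nu:=\lambda_D\ne1$ and $w(\lambda)=v(\tau(\nu))$. The centralizer in $D$ of an element outside $V$ is a complement of $V$, so $\C_D(d)\le\Ker(\nu)$ forces $d\in V$.

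As $ct$ centralizes $V$, it preserves the eigenspaces of $V$ in a representation affording $\chi$. Let $\alpha_b\in\ZZ_E$ be its trace on the eigenspace of the character $z\mapsto\psi(bz)$, where $b\in\FF$ and $\psi$ is the additive character used for the Gauss sums. For $h\in\FF^\times\le D$, equation \eqref{twist} becomes $\sigma_h(x)=\sum_{b\in\FF}\alpha_b\psi(bhd)$, with the product $bhd$ taken in $\FF$. Hence,
\[y:=\sum_{h\in\FF^\times}\overline{\nu(h)}\sigma_h(x)=\sum_{b\in\FF}\alpha_b\sum_{h\in\FF^\times}\overline{\nu(h)}\psi(bhd)\in\tau(\nu)\ZZ_E,\]
because each inner sum is $0$ or $\nu(bd)\tau(\nu)$. Since $\tau(\nu)\in\QQ_{|H|}\subseteq E_1$, we obtain $v(y_\lambda)\ge v(\tau(\nu))$. Finally, $y_\lambda=(p^f-1)x_\lambda$.

\emph{Step 2: $H/N$ acts faithfully on $K$.}
The unique non-linear irreducible character of $D$ is fixed by $\nu_\ell$, so $\lambda_{\ell,i}\in S(H)$. By Lemma~\ref{fix}(ii), there is some $u=u_{\ell,i}\in N_i$ with $\C_H(u)\le\Ker(\lambda_{\ell,i})$. Comparing $q_i$-parts and images in $G/C$, we see that
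\begin{equation}\label{conjugate}
c_i^au\text{ is conjugate to }c_iu\quad\Longrightarrow\quad c_i^a=z^{-1}c_iz\text{ for some }z\in\C_H(u).
\end{equation}
So if $\sigma_h$ fixes the column of $c_iu$, then $h\in\C_H(u)N_i\le\Ker(\lambda_{\ell,i})$. If this holds for all $\ell$ and $i$, then $h\in N$.

\emph{Step 3: Conclusion.}
Let $\lambda:=\prod_{\ell,i}\lambda_{\ell,i}$. Its values lie in $K$, because $\lambda$ is a character of $G/C$. By Step~2 and the linear independence of field automorphisms, there is some $x\in K$ with $0\ne x_\lambda\in K$. Multiplying $x_\lambda$ by a suitable power of $p$, we find $y\in K\cap E_\lambda$ with $0\le v(y)<1$. Then $y^L$ lies in $F:=K\cap E_1$ and has non-negative valuation. So there is some $\alpha\in\ZZ_F$ with $v(\alpha)=0$ and $\alpha y^L\in\ZZ_F$. Replacing $y$ by $\alpha y$, we may assume that $y^L$, and hence $y$, is an algebraic integer. Now $\eps(G)y\in\ZZ[G]\subseteq R$, and therefore
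\[v(\eps(G))\ge w(\lambda)-v(y)>kf\sum_{\ell\in\pi}d_\ell-1.\]
The claim follows since $v(\eps(G))$ is an integer.
\end{proof}

The group of order $2^{19}\cdot3\cdot5\cdot7\cdot11\cdot13$ from the introduction is obtained from $\pi=\{2\}$, $k=4$, $T=P_{2,4}$, $\FF=\FF_3$ and $(q_1,\ldots,q_4)=(5,7,11,13)$.

\begin{proof}[Proof of Theorem~C]
We apply Proposition~\ref{main} with various data. In (i) and (ii) the primes $q_i$ are supplied by Dirichlet's theorem, and $T$ is nilpotent of class $2$. Then $G'\le C\times V\times T'$, so $G$ is metabelian. If in addition $f=1$, then $C\times V$ is a cyclic normal subgroup with nilpotent quotient, and $G$ is supersolvable.
\begin{enumerate}[(i)]
\item For odd $p$ take $\pi=\{2\}$, $f=1$ and $T=P_{2,2k}$, with $2k$ in place of $k$. For $p=2$ take $\pi=\{3\}$, $f=2$ and $T=P_{3,k}$.

\item Choose primes $\ell\ge2k$ and $p\equiv1\pmod\ell$. Let $\pi=\{\ell\}$, $f=2k$ and $T=P_{\ell,k}\times Z$ where $Z$ is cyclic of order $n:=\exp(D\times P_{\ell,k})$. The exclusive family of $P_{\ell,k}$ inflates to an exclusive family of $T$, and $Z$ is a direct factor of $G$. We have $|G|_p=p^{2k+1}$ and
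\[v_p(\eps(G))\ge\lfloor2k^2(1-1/\ell)\rfloor\ge2k^2-k>(k-1)(2k+1).\]
Hence, $e(G)\ge k$.

After multiplying the elements $u_{\ell,i}$ from Step~2 by elements of $Z$, we may assume that each of them projects onto a generator of $Z$. Put $g_i:=c_iu_{\ell,i}$. Then $\QQ_n\subseteq\QQ(g_i)\subseteq\QQ(G)\subseteq\QQ_{n|C|}$. Suppose that the automorphism $\zeta\mapsto\zeta^a$ of $\QQ_{n|C|}$ fixes the columns of $g_1,\ldots,g_k$. Then $a\equiv1\pmod n$. Since $\C_H(u_{\ell,i})\le N_i$, it follows from \eqref{conjugate} that $a\equiv1\pmod{q_i}$ for all $i$. So these $k$ columns generate $\QQ(G)$, and $k\le e(G)\le b(G)\le k$.

\item Let $\pi$, $L$ and $T$ be as in Lemma~\ref{several} with $s$ large, and suppose that $1\le f\le k\le L^{1/3}$. Let $p$ be one of the primes from Lemma~\ref{linnik}. All these primes exceed $L$, so fewer than $cf$ of them divide $p^f-1$. As $\sqrt L\ge1+ck+k$, we can choose $q_1,\ldots,q_k$ among the others. Now $|G|_p=p^f$ and $v_p(\eps(G))\ge\lfloor kfs/2\rfloor\ge kfs/3$. Therefore,
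\begin{equation}\label{lower}
e(G)\ge\frac{ks}3,\qquad\log\eps(G)\ge\frac{ks}3f\log L.
\end{equation}

Given $t$, we take $f=1$ and $k=s=\lfloor(t-1)/(c+1)\rfloor$. A product of $cs$ distinct primes is at least $L^c$, so $\omega(p-1)\le cs$. Since the primes in $\pi$ divide $p-1$, we obtain $\omega(|G|)\le cs+1+s\le t$. On the other hand, $e(G)\ge s^2/3$.

Given $x$, let $s$ be minimal with $L\ge(\log x)^3$. By Chebyshev's estimates,
\[\log L\asymp\log\log x,\qquad s\asymp\frac{\log\log x}{\log\log\log x}.\]
We take $f=k=\bigl\lfloor\frac{\log x}{(6c+10)\log L}\bigr\rfloor\le L^{1/3}$. For large $x$ we have
\[\log|G|\le(3c+5)k\log L+O(s^4)\le\log x.\]
Moreover, $ks\asymp\log x/\log\log\log x$ and $f\log L\asymp\log x$. The claim follows from \eqref{lower}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
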